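\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ol}{\overline}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Osculating cones at arbitrary singular points]{The osculating cones at an arbitrary singular point of $W_d$ determine the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
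Let $C$ be any smooth curve of genus $g$ in characteristic zero, and let $L$ be any singular point of $W_d(C)$, where $d\le g-1$ and $h^0(C,L)=r+1$. We prove that the osculating cone of order $r+3$ at $L$ determines $C$. This order is optimal for all $g$, $d$ and $r$. For a general curve, order $r+2$ suffices at every singular point.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective curve $C$ of genus $g$ and an integer $d\le g-1$, the Brill-Noether locus
$$
W_d(C)=\{L\in \Pic^d(C)\mid h^0(C,L)\ge 1\}
$$
is singular exactly at the line bundles $L$ with $h^0(C,L)=r+1\ge 2$. We determine how far one has to expand its equations at one such point in order to recover $C$.

Near $L$, these equations are the maximal minors of a matrix $\Phi$ which computes the cohomology of the Poincar\'e bundle. In flat (that is, exponential) coordinates we have
$$
\Phi=\Phi_1+\Phi_2+\Phi_3+\cdots,
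$$
where the entries of $\Phi_i$ are forms of degree $i$ on $V=H^1(C,\OO_C)$. The \emph{osculating cone} $\OC_k(L)=\OC_k(W_d(C),L)$ is the closed subscheme of $V$ defined by the homogeneous components of degree at most $k$ of all functions in the ideal of $W_d(C)$. We always regard it as an affine scheme, so it determines the cones of lower order. For $k=r+1$ it is the tangent cone. For a complex theta divisor, its ideal is generated by the Taylor terms $\theta_{r+1},\dots,\theta_k$ of the theta function.

Kempf \cite{Kem86} found the general canonical curve of genus $4$ as a projectivized osculating cone of order $3$. Kempf and Schreyer \cite{KS88} recovered a curve of genus $g\ge 5$ from $\OC_3$ at a sufficiently general double point of the theta divisor, and Schreyer conjectured that osculating cones also recover the curve for $d\ne g-1$. Hoff and Mayer \cite{HM14} treated pencils for which the multiplication map
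$$
\mu_L: H^0(C,L)\otimes H^0(C,\omega_C\otimes L^{-1})\longrightarrow H^0(C,\omega_C)
$$
is bijective, so that $g=2(d-1)$. They described $\OC_3(L)$ on each member of the ruling of the tangent cone and found the general curve as a component. Hoff's thesis \cite{Hof16} gives local Torelli-type theorems in the range $\frac{g+2}{2}\le d\le g-1$. For related results see \cite{CS95}, \cite{Hof17}, which use focal schemes, and \cite{Pau03}, which uses bundles of rank two. As far as we know, the earlier Torelli theorems for osculating cones to $W_d(C)$ all concern pencils subject to generality assumptions.

Our main theorem makes no assumption on the curve or on the singular point. We need some notation to state it. The ground field $\kk$ is algebraically closed of characteristic different from $2$. A \emph{pair} $(C,L)$ consists of a smooth connected projective curve of genus $g$ and a line bundle of degree $d\le g-1$ with $h^0(C,L)=r+1\ge2$. We put
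$$
M=\omega_C\otimes L^{-1},\qquad m=h^0(C,M)-1=g-1-d+r\ \ge r .
$$
Let $B_L$ and $B_M$ be the fixed divisors of $|L|$ and $|M|$. The moving parts $L_0=L(-B_L)$ and $M_0=M(-B_M)$ define a morphism
$$
\phi=(\phi_L,\phi_M):C\longrightarrow \PP^r\times\PP^m .
$$
Objects attached to a second pair $(C',L')$ carry a prime.

\begin{theorem}\label{main}
Let $\operatorname{char}\kk=0$, and let $(C,L)$ and $(C',L')$ be pairs. Suppose that a linear isomorphism $V'\to V$ carries $\OC_k(L')$ onto $\OC_k(L)$, where either
\begin{enumerate}
\item[(a)] $k=r+3$, or
\item[(b)] $k=r+2$, the map $\phi$ is birational onto its image, and $L_0\not\cong M_0$.
\end{enumerate}
Then $C\cong C'$ and $d=d'$. After possibly exchanging $L'$ and $M'$ if $d=g-1$, the isomorphism can be chosen to identify $L_0$ with $L_0'$ and $M_0$ with $M_0'$.

For every triple $(g,d,r)$ with $2\le 2r\le d\le g-1$, the order $r+3$ in {\upshape(a)} cannot be lowered.
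\end{theorem}

By Clifford's theorem, these are all the triples which occur. Neither condition in (b) can be dropped (Examples \ref{hyperelliptic} and \ref{quintic}). If $L$ is base point free, the theorem recovers $L$ as well, up to Serre duality. We make no claim about recovering fixed divisors.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] A smooth complex curve is determined by the Taylor terms $\theta_n,\theta_{n+1},\theta_{n+2}$ of its theta function at any one point of multiplicity $n\ge2$ of the theta divisor.
\item[(b)] A general curve $C$ in characteristic zero is determined, among all curves, by $\OC_{r+2}(L)$, for every $d\le g-1$ and every singular point $L$ of $W_d(C)$.
\end{enumerate}
\end{corollary}

The proof starts from a description of $\OC_{r+2}(L)$. For an effective divisor $E$, let $\ol E\subset V$ be the annihilator of $H^0(\omega_C(-E))$, that is, the cone over the span of $E$ in canonical space. It consists of the classes $[\beta]$ of principal parts $\beta\in H^0(\OO_E(E))$. The tangent cone is the union of the spaces $\ol D$ with $D\in|L|$.

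\begin{theorem}\label{fibers}
Let $\operatorname{char}\kk\neq2$, let $(C,L)$ be a pair, and let $D\in|L|$ be arbitrary. Let $1,f_1,\dots,f_r$ be a basis of $H^0(\OO_C(D))$, and let $\delta:H^0(\OO_D(2D))\to H^1(\OO_C(D))$ be the coboundary map.
\begin{enumerate}
\item[(a)] The subscheme $\OC_{r+2}(L)\cap\ol D$ of $\ol D$ is defined by
$$
\delta(\beta^2)\wedge\delta(f_1\beta)\wedge\dots\wedge\delta(f_r\beta)=0 .
$$
A point $b\in\ol D$ belongs to it if and only if $b$ lies in the span of a second divisor of $|L|$, or $b=[\beta]$ for some $\beta$ whose square extends to a section of $\OO_C(2D)$.
\item[(b)] If $r=1$ and $\mu_L$ is surjective, its underlying set is the union of the spaces $\ol{D_1}\cap\ol{D_2}$, where $D=D_1+D_2$ and $D_1,D_2>0$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 1.1]{HM14} without the assumptions that $\mu_L$ is injective and that the pencil is tamely ramified.

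Section \ref{prelim} contains general position statements and shows that the tangent cone determines the cup product. In Section \ref{obstruction}, we compute the two next terms of the equations and prove Theorem \ref{fibers}. Theorem \ref{main} is proved in Section \ref{proof}. There, order $r+2$ singles out certain linear spaces spanned by points of $C$. Order $r+3$ gives a rational function on each of these spaces, and we detect the points of $C$ as directions in which its derivative is a square.

\section{Preliminaries}\label{prelim}

We put $H=H^1(C,L)=H^0(C,M)^*$. Following \cite[Section 3]{Kem83}, we represent a class in $H^1$ of a line bundle by a collection $\beta=(\beta_p)_{p\in C}$ of rational sections, with $\beta_p$ regular at $p$ for almost all $p$. The class $[\beta]$ is zero if and only if there is one rational section with the same principal parts. Collections are multiplied pointwise, and Serre duality is given by the sum of residues, denoted by $\Res$.

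The linear term of $\Phi$ is the cup product
$$
\Phi_1:V\longrightarrow\Hom(H^0(L),H),\qquad \Phi_1([\beta])\sigma=[\beta\sigma].
$$
If $s\in H^0(L)$ has divisor $D$, then $\ol D=\{b\mid\Phi_1(b)s=0\}$.

\begin{theorem}[Kempf {\cite{Kem73}}]\label{kempf}
The tangent cone $T$ to $W_d(C)$ at $L$ is reduced and irreducible of dimension $d$, and its ideal is generated by the maximal minors of $\Phi_1$. The vector bundle $N=\{(D,b)\in|L|\times V\mid b\in\ol D\}$ maps birationally onto $T$.
\end{theorem}

Let $T^\circ\subset T$ be the dense open set where $\Phi_1$ has rank $r$. For $b\in T^\circ$, let $K_b\subset H^0(M)$ be the annihilator of the image of $\Phi_1(b)$. It has dimension $g-d>0$.

For the rest of this section, $\operatorname{char}\kk=0$. Let $\Gamma$ be the normalization of $\phi(C)$, let $\pi:C\to\Gamma$ be the induced map, and put $B=\gcd(B_L,B_M)$.

\begin{lemma}\label{general}
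Let $S=p_1+\dots+p_r$ consist of general points of $C$.
\begin{enumerate}
\item[(a)] The divisor $S+p_i$ imposes $r+1$ conditions on $H^0(M)$.
\item[(b)] At each point of $B_L$, a general section of $M(-S)$ vanishes to the same order as a general section of $M$.
\item[(c)] If $\phi_L(q)=\phi_L(p_i)$ and $\phi_M(q)$ lies in the span of $\phi_M(S)$, then $\pi(q)=\pi(p_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r\le m$, and a general point imposes a new condition on any nonzero subspace of $H^0(M_0)$. For (a), start with the two conditions imposed by $2p_i$ and add the other points. For (b), start with the given point of $B_L$. In (c), there are finitely many candidates $q$ for a given $p_i$. If $\phi_M(q)\ne\phi_M(p_i)$, then starting with $q+p_i$ shows that $q+S$ imposes $r+1$ conditions, contrary to the assumption. Hence $\phi(q)=\phi(p_i)$, and this is a general point of $\phi(C)$.
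\end{proof}

Fix a general $s\in H^0(L)$, with divisor $D=D_0+B_L$. Then $D_0$ is reduced and disjoint from $B_L+B_M$. For $p\in D_0$, choose a collection $\zeta_p$ supported at $p$ with a simple pole, and put
$$
e_p=[\zeta_p]\in V,\qquad v_p=[s\zeta_p^2]\in H .
$$
Let $\Lambda=H^0(\OO_C(D))/\kk\cong H^0(L)/\kk s$. An element $f\in\Lambda$ has no poles on $B_L$. We write its principal part at $p\in D_0$ as $f_p\zeta_p$, and define $u_p\in\Lambda^*$ by $u_p(f)=f_p$. The vectors $u_p$ and $v_p$ are nonzero and represent $\phi_L(p)$ and $\phi_M(p)$. Moreover,
\begin{equation}\label{rankone}
\Phi_1(e_p)=u_p\otimes v_p,\qquad \Phi_1(\ol{B_L})=0 .
\end{equation}

We call $S\subset D_0$ a \emph{frame} if $(u_p)_{p\in S}$ is a basis of $\Lambda^*$. Every point of $D_0$ lies in a frame. A frame determines $D$, and $\dim|L|=r$. Therefore \emph{all frames of a general $D$ avoid any given proper closed subset of $C^r$}. In particular, Lemma \ref{general} applies to them. For a frame $S$ we put
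\begin{gather*}
H_S=\langle v_p\mid p\in S\rangle,\qquad K_S=H_S^\perp=H^0(M(-S)),\\
G_S=\{p\in D_0\mid v_p\in H_S\},\qquad U_S=\ol{G_S+B}.
\end{gather*}
Here we identify finite sets with reduced divisors. We have $\dim H_S=r$. Every point of $G_S$ lies in a frame contained in $G_S$, and all such frames give the same $H_S$ and $G_S$.

The next lemma is a form of the classical Castelnuovo-Humbert theorem on involutions (see \cite{CC02}). We include a proof.

\begin{lemma}\label{types}
Every pair is of one of the following two types.
\begin{enumerate}
\item[(I)] $G_S=\pi^{-1}(\pi(S))$ for all frames $S$ of a general $D$.
\item[(II)] $G_S=D_0\neq\pi^{-1}(\pi(S))$ for all these frames, $L_0\cong M_0$, and $C$ is not hyperelliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\pi^{-1}(\pi(S))\subset G_S$. Assume that for general $S$ there is a further point $q\in G_S$. By Lemma \ref{general}(c), the expansion of $u_q$ in the basis $(u_p)_{p\in S}$ involves at least two points $p_1,p_2$. Thus $S_i=S-p_i+q$ is a frame for $i=1,2$.

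If $m>r$, the general position theorem \cite[Chapter III, \S1]{ACGH} shows that the span of $r$ general points of $\phi_M(C)$ contains no other point of this curve. Then $v_q$ is proportional to $v_p$ for some $p\in S$. This is impossible, since $S_1$ or $S_2$ contains both $p$ and $q$. So $m=r$.

The rational map $C^r\dashrightarrow\Pic(C)$, $S\mapsto\OO_C(G_S)$, is symmetric and takes values in a translate of an abelian variety. Up to a constant it therefore has the form $\sum_{p\in S}\alpha(p)$, with a morphism $\alpha:C\to\Pic^0(C)$. From $G_{S_1}=G_S$ we get $\alpha(q)=\alpha(p_1)$. The points $p_1$ and $q$ belong to the frame $S_2$, so they form a general pair, and $\alpha$ is constant. Hence the divisors $G_S$ are linearly equivalent, and $h^0(\OO_C(G_S))\ge r+1$. Since $|D_0|$ is base point free of dimension $r$, this gives $G_S=D_0$.

A nonzero element of $K_S$ now vanishes on $D_0$, which gives an inclusion $L_0\subset M_0$. Both bundles are globally generated with $r+1$ sections, so they are equal. Finally, on a hyperelliptic curve $L_0$ and $M_0$ are multiples of the $g^1_2$, and $D_0=\pi^{-1}(\pi(S))$.
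\end{proof}

If $d=g-1$, Serre duality preserves $W_d(C)$ and acts by $-1$ in flat coordinates. So $\OC_k(L)=\OC_k(M)$ for all $k$ in this case.

\begin{proposition}\label{cup}
Suppose that two pairs have $V=V'$ and $T=T'$. Then $(d,r)=(d',r')$. After possibly exchanging $L'$ and $M'$ if $d=g-1$, there are isomorphisms $H^0(L)\cong H^0(L')$ and $H\cong H'$ under which $\Phi_1=\Phi_1'$.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem \ref{kempf}. If $b\in T^\circ$ and $\ker\Phi_1(b)=\kk s$, the differentials at $b$ of the maximal minors span $sK_b\subset H^0(\omega_C)$. Hence $T^\circ$ is smooth, with projectivized conormal bundle
$$
X=\{(b,[t])\mid b\in T^\circ,\ 0\neq t\in K_b\},\qquad \dim X=g-1.
$$
Let $Y$ be the closure of the image of $X\to|L|\times|M|$, $(b,[t])\mapsto(D,E)$, where $D$ and $E$ are the divisors of $s$ and $t$. We compute $Y$ and the pullback of $\OO(1)$ under the finite map $Y\to|\omega_C|$, $(D,E)\mapsto D+E$.

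Suppose first that $E\cap D_0=\emptyset$ for general $(D,E)\in Y$. Then $\gcd(D,E)\le B_L$, and
$$
sH^0(M)\cap tH^0(L)\cong H^0(\OO_C(\gcd(D,E)))
$$
is one-dimensional. The fiber of $X\to Y$ is open in $\ol D\cap\ol E$, so it has dimension $g-r-m-1$. Therefore $Y=\PP^r\times\PP^m$, polarized by $\OO(1,1)$.

Otherwise, let $D$ be general. The fiber of $X$ over $D$ is irreducible, so some point of $D_0$ lies on all divisors $E$ arising from this fiber. The incidence variety $\{(D,p)\mid p\in D-B_L\}$ is irreducible, so this holds for all points of $D_0$. As $D_0$ contains a frame, we get $K_b=H^0(M(-D_0))$ by comparing dimensions. Therefore $Y\cong|L_0|\times|M\otimes L_0^{-1}|=\PP^r\times\PP^{m-r}$, polarized by $\OO(2,1)$.

By biduality \cite[Chapter 1]{GKZ}, the general fiber of $X$ over the dual variety of $\PP T$ is open in a linear space, hence irreducible. So $Y$ maps birationally onto the dual variety and is its normalization. Thus the polarized variety $Y$ and the rational map from the conormal bundle to $Y$ depend only on $T$. The factor $|L|$ of $Y$ is distinguished by its dimension or by the polarization, except for $(\PP^r\times\PP^r,\OO(1,1))$. In that case $d=g-1$, and passing from $L$ to $M$ exchanges the factors.

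We obtain a projective isomorphism $|L|\cong|L'|$ under which $N=N'$, and we lift it to $H^0(L)\cong H^0(L')$. The surjections $V\otimes\OO\to H\otimes\OO(1)$ and $V\otimes\OO\to H'\otimes\OO(1)$ on $|L|$ defined by $\Phi_1$ and $\Phi_1'$ have the same kernel $N$. Hence they differ by an isomorphism $H\cong H'$.
\end{proof}

\section{Obstruction classes and the equations of the cones}\label{obstruction}

We use Kempf's obstruction theory in the same way as \cite[Lemma 4]{KS88} and \cite[Section 3]{HM14}, but we keep track of the values of the equations.

\subsection{Deformations of a section}

We recall two facts from \cite[Sections 7 and 10]{Kem83} and \cite[Section 2]{Kem86}. First, let $R$ be the completed local ring of $\Pic^d(C)$ at $L$. The complex $\Phi:H^0(L)\otimes R\to H\otimes R$ computes the cohomology of the Poincar\'e bundle tensored with any $R$-module, compatibly with coboundary maps. Second, consider the flat arc $\varepsilon\mapsto\varepsilon b$, where $b=[\beta]$. Modulo a power of $\varepsilon$, the sections of the deformed line bundle are the rational sections $\psi=\sum\sigma_i\varepsilon^i$ for which $\psi\exp(\varepsilon\beta_p)$ is regular at $p$ for all $p$.

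Fix a generator of $\bigwedge^{r+1}H^0(L)$ and write
$$
\textstyle\bigwedge^{r+1}\Phi=\Theta_0+\Theta_1+\Theta_2+\cdots,
$$
where $\Theta_j:V\to\bigwedge^{r+1}H$ is homogeneous of degree $r+1+j$. The coordinates of $\Theta_0,\dots,\Theta_j$ generate the ideal of $\OC_{r+1+j}(L)$. Only $\Phi_1$ and $\Phi_2$ enter into $\Theta_0$ and $\Theta_1$. So $\OC_{r+2}(L)$ needs the exponential only up to order two, and makes sense in every characteristic other than $2$.

Given $0\ne s\in H^0(L)$, choose $s_1,\dots,s_r$ such that $s\wedge s_1\wedge\dots\wedge s_r$ is the fixed generator, and put
$$
\Omega(b)=\Phi_1(b)s_1\wedge\dots\wedge\Phi_1(b)s_r .
$$

\begin{lemma}\label{leading}
Let $j=1$, or let $j=2$ and $\operatorname{char}\kk=0$. Suppose that $\psi=s+\sigma_1\varepsilon+\dots+\sigma_j\varepsilon^j$ is a section modulo $\varepsilon^{j+1}$ of the deformation given by $b=[\beta]$. Let $o\in H$ be the class of the coefficient of $\varepsilon^{j+1}$ in $\psi\exp(\varepsilon\beta)$. Then $\Theta_i(b)=0$ for $i<j$, and
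$$
\Theta_j(b)=o\wedge\Omega(b).
$$
\end{lemma}

\begin{proof}
The class $o$ is the coboundary of $\psi$ for the extension to the next order. Computing this coboundary with $\Phi$, we find $\tilde s\in H^0(L)[\varepsilon]$ with constant term $s$ and $\Phi(\varepsilon b)\tilde s\equiv\varepsilon^{j+1}o$ modulo $\varepsilon^{j+2}$. Now evaluate $\bigwedge^{r+1}\Phi(\varepsilon b)$ on $\tilde s\wedge s_1\wedge\dots\wedge s_r$, which is the fixed generator times $1+O(\varepsilon)$.
\end{proof}

\subsection{The term of degree $r+2$}

Let $D$ be the divisor of $s$, and let $\beta$ have poles bounded by $D$. Then $s\beta$ is regular, and Lemma \ref{leading} with $\psi=s$ gives
\begin{equation}\label{theta1}
2\,\Theta_1(b)=[s\beta^2]\wedge\Omega(b)\qquad\text{for }b=[\beta]\in\ol D .
\end{equation}

\begin{proof}[Proof of Theorem \ref{fibers}]
(a) Since $\Theta_0$ vanishes on $\ol D$, the first statement is \eqref{theta1}. We have $\Omega(b)=0$ exactly if $b$ lies in the span of a second divisor of $|L|$. If $\Omega(b)\ne0$, the equation says that $\delta(\beta^2+2f\beta)=0$ for some $f\in H^0(\OO_C(D))$. As $\delta(f^2)=0$, this is equivalent to $\delta((\beta+f)^2)=0$. The elements $\beta+f$ are all the representatives of $b$, and $\ker\delta$ is the image of $H^0(\OO_C(2D))$.

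(b) The surjectivity of $\mu_L$ implies that $L$ is base point free and that $\Phi_1$ is injective. So no $b\neq0$ lies in the span of two divisors of $|L|$. The base point free pencil trick and Riemann-Roch give $h^0(L^2)=3+\dim\operatorname{coker}\mu_L=3$. Thus $1,f_1,f_1^2$ is a basis of $H^0(\OO_C(2D))$.

Put $A=H^0(\OO_D)$. Writing $\beta=af_1$ with $a\in A$ identifies $\ol D$ with $A/\kk$. By (a), the class of $a\notin\kk$ lies in $\OC_3(L)$ if and only if $(a-c)^2\in\kk$ for some $c\in\kk$. Equivalently,
$$
(a-c_1)(a-c_2)=0\quad\text{for some }c_1,c_2\in\kk .
$$
Every ideal of $A$ is the ideal $I_{D_1}$ of a subdivisor $D_1\le D$, and its annihilator is $I_{D_2}$ with $D_2=D-D_1$. So the condition says that $a\in(\kk+I_{D_1})\cap(\kk+I_{D_2})$ for some decomposition $D=D_1+D_2$. Both summands are nonzero because $a\notin\kk$. Finally, the images of $I_{D_1}$ and $I_{D_2}$ in $A/\kk$ are $\ol{D_2}$ and $\ol{D_1}$.
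\end{proof}

\subsection{The term of degree $r+3$}

From now on, $\operatorname{char}\kk=0$ and $D$ is general. Let $S$ be a frame, and put $\Omega_S=\Omega(\sum_{p\in S}e_p)$. This is a generator of $\bigwedge^rH_S$. We write points of $U_S$ as
$$
b=[\beta],\qquad\beta=\sum_{p\in G_S}x_p\zeta_p+\gamma,\qquad\gamma\in H^0(\OO_B(B)).
$$
On $U_S$ we have $\Omega=\Delta\cdot\Omega_S$ for a nonzero polynomial $\Delta$. If $b\in T^\circ$, then $\Phi_1(b)$ maps $\Lambda$ isomorphically onto $H_S$. So there is a unique $f=f(x)\in\Lambda$, depending rationally on $x$, with
\begin{equation}\label{deff}
\sum_{p\in G_S}(x_p^2+2x_pf_p)\,v_p=0 .
\end{equation}
For $t\in K_S$, put $w_p=\Res(st\zeta_p^3)$ and
\begin{equation}\label{tau}
\tau_t=\sum_{p\in G_S}w_p\Big(x_p^3+\frac32f_px_p^2\Big)+\Res(st\gamma^3).
\end{equation}

\begin{lemma}\label{theta2}
The space $U_S$ is contained in $\OC_{r+2}(L)$. On $U_S\cap T^\circ$ we have $\Theta_2=\Delta\cdot o\wedge\Omega_S$, where $o\in H/H_S$ is given by $t(o)=-\tau_t/3$ for $t\in K_S$. In particular, $\tau_t$ is a rational function on $U_S$, and the coordinates of $\Theta_2|_{U_S}$ span the space $\Delta\cdot\{\tau_t\mid t\in K_S\}$.
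\end{lemma}

\begin{proof}
By \eqref{deff}, there is a rational section $\sigma_2$ such that $\sigma_2+fs\beta+s\beta^2/2$ is regular. Lemma \ref{leading} applies to $\psi=s+fs\varepsilon+\sigma_2\varepsilon^2$, with
$$
o=[\sigma_2\beta+fs\beta^2/2+s\beta^3/6].
$$
A section $t\in K_S$ vanishes on $G_S+B$, so $t\beta$ is regular. In computing $t(o)$ we may therefore replace $\sigma_2$ by $-fs\beta-s\beta^2/2$. This gives
$$
t(o)=-\tfrac13\Res\big(st(\beta^3+\tfrac32f\beta^2)\big).
$$
The form $st$ vanishes on $2G_S+2B$, and $f$ is regular on $B$. Hence the residue equals \eqref{tau}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We identify $V'$ with $V$. In both parts of Theorem \ref{main} we have $\OC_{r+2}(L)=\OC_{r+2}(L')$. By Proposition \ref{cup}, we may assume that $H^0(L)=H^0(L')$, $H=H'$ and $\Phi_1=\Phi_1'$. We choose $s$ general for both pairs. Then $\ol D=\ol{D'}$, and $T^\circ$, $K_b$ and $\Omega$ are the same for both.

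Comparing the ideals in degree $r+2$, we get an endomorphism $\Psi_1$ of $\bigwedge^{r+1}H$ with
\begin{equation}\label{psi1}
\Theta_1'=\Psi_1\circ\Theta_1\quad\text{on }T.
\end{equation}
In part (a), we also get an endomorphism $\Psi_2$ with
\begin{equation}\label{psi2}
\Theta_2'=\Psi_2\circ\Theta_2\quad\text{on }\OC_{r+2}(L).
\end{equation}
The same holds with the two pairs exchanged.

\subsection{The cone of order $r+2$}

Kempf and Schreyer \cite{KS88} find the curve as the locus of singular points of the fibers of a quadric bundle. We adapt this idea to recover the spaces $U_S$.

For $0\ne t\in H^0(M)$ with divisor $E$, let
$$
P_t=\ol D\cap\ol E=\{b\in\ol D\mid t\circ\Phi_1(b)=0\}.
$$
On $P_t$ we consider the quadratic form $Q_t([\beta])=\Res(st\beta^2)$, where $\beta\in H^0(\OO_D(D))$. Contracting \eqref{theta1} with $t$ gives
\begin{equation}\label{contract}
2\,t\ctr\Theta_1=Q_t\cdot\Omega\quad\text{on }P_t .
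\end{equation}
We call $b\in\ol D\cap T^\circ$ \emph{critical} if it lies in the radical of $Q_t$ for all nonzero $t\in K_b$.

\begin{lemma}\label{critical}
The form $Q_t$ is well defined, and its radical is $\ol{\gcd(D,E)}$. The set of critical points is the union of the sets $U_S\cap T^\circ$, taken over all frames $S$.
\end{lemma}

\begin{proof}
Consider the bilinear form $\Res(st\beta_1\beta_2)$ on $H^0(\OO_D(D))$. Its radical $Z$ consists of those $\beta$ for which $t\beta$ is regular, that is, of the principal parts bounded by $\gcd(D,E)$. The preimage of $P_t$ is $\Lambda^\perp$, which contains $\Lambda$. So $Q_t$ is the induced form on $\Lambda^\perp/\Lambda$. Its radical is the image of $\Lambda^{\perp\perp}=\Lambda+Z$.

If $b\in U_S\cap T^\circ$, then $K_b=K_S$. All these sections vanish on $G_S+B$, so $b$ is critical. Conversely, let $b$ be critical, and let $G$ be the largest subdivisor of $D$ on which all of $K_b$ vanishes. Taking $t\in K_b$ general, we get $b\in\ol G$. Since $\Phi_1(b)$ has rank $r$, formula \eqref{rankone} shows that $G$ contains a frame $S$. Then $K_b\subset K_S$, and both spaces have the same dimension. Hence $G=G_S+B$ by Lemma \ref{general}(b).
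\end{proof}

We do not know that $\Psi_1$ is a scalar, so we still have to show that the critical points depend only on the cone.

\begin{proposition}\label{spaces}
The spaces $U_S$ for the frames $S\subset D_0$ are the same as the spaces $U'_{S'}$ for the frames $S'\subset D_0'$.
\end{proposition}

\begin{proof}
It suffices to show that $U_S$ lies in the radical of $Q_t'$ for all nonzero $t\in K_S$. Indeed, Lemma \ref{critical} then shows that each $U_S$ lies in some $U'_{S'}$. The converse holds by symmetry, and all $U_S$ have the same dimension.

On $\ol D$, both $\Omega$ and $[s\beta^2]$ are invariant under translation by $\ol B$, because $B\le B_L$ and $B\le B_M$. By \eqref{theta1}, \eqref{psi1} and \eqref{contract}, the form $Q_t'$ is invariant as well. So its radical contains $\ol B$. Since $G_S$ is covered by frames with the same $K_S$, it remains to show that the radical contains $\ol S$.

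Write $b=\sum_{p\in D_0}x_pe_p+[\gamma]$, with $\gamma$ now bounded by $B_L$, and put $x^S=\prod_{p\in S}x_p$. Then $\Omega=\sum_Sx^S\Omega_S$, the sum being over all frames. By \eqref{theta1} and \eqref{psi1},
$$
2\,\Theta_1'=\sum_S\sum_{q\notin S}x_q^2\,x^S\,c_{q,S}+(\text{terms quadratic in }\gamma),\qquad c_{q,S}=\Psi_1(v_q\wedge\Omega_S).
$$
On the other hand, \eqref{theta1} for $C'$ shows that $\Theta'_1$ is divisible by $\Omega$. Hence
\begin{equation}\label{wedge}
\Big(\sum_{p\in D_0}x_pf_pv_p\Big)\wedge\Theta_1'=0\qquad\text{for all }f\in\Lambda .
\end{equation}
We use this identity for $\gamma=0$.

\begin{claim}
We have $v_p\wedge c_{q,S}=0$ for all $p\in S\cup\{q\}$.
\end{claim}

The coefficient of $x_q^3x^S$ in \eqref{wedge} gives $f_qv_q\wedge c_{q,S}=0$ for all $f$, which settles $p=q$. Let $p\in S$ and $S^*=S-p+q$. If $S^*$ is a frame, then $c_{q,S}$ is a multiple of $c_{p,S^*}$, and the case just treated applies. If not, the coefficient of $x_px_q^2x^S$ in \eqref{wedge} gives $f_pv_p\wedge c_{q,S}=0$. This proves the claim.

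Now fix $S$. By the claim, there is a linear map $\lambda$ from the span of the $v_q$ in $H/H_S$ to $H/H_S$ with
$$
\Psi_1(a\wedge\Omega_S)=\lambda(a)\wedge\Omega_S .
$$
Let $(f^{(p)})_{p\in S}$ be the basis of $\Lambda$ dual to $(u_p)_{p\in S}$. Then
$$
\Phi_1(b)f^{(p)}=x_pv_p+a_p,\qquad a_p=\sum_{q\notin S}x_qf^{(p)}_qv_q ,
$$
and $\Omega$ is a constant multiple of $\bigwedge_{p\in S}(x_pv_p+a_p)$. Expand \eqref{theta1} in the variables $\gamma$ and $x_q$, $q\notin S$, and apply $\Psi_1$. The result is
\begin{equation}\label{linear}
2\,\Theta_1'=-x^S\sum_{p\in S}x_p\,\lambda(a_p)\wedge\Omega_S+(\text{terms of order}\ge2\text{ in these variables}).
\end{equation}
In \eqref{wedge}, take $f=f^{(p)}$ and collect the terms whose part in the variables indexed by $S$ is $x_px^S$. We obtain
$$
a_p\wedge\lambda(a_p)\wedge\Omega_S=\sum_{q\notin S}x_q^2\,v_p\wedge c_{q,S}=0 .
$$
So at every point, $\lambda(a_p)$ is a multiple of $a_p$ in $H/H_S$.

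For $t\in K_S$ and $b\in P_t$ we have $t(a_p)=0$, and therefore $t(\lambda(a_p))=0$. By \eqref{linear}, the function $Q'_t\cdot\Omega=2\,t\ctr\Theta'_1$ on $P_t$ vanishes to second order along $\ol S$. Since $\Omega$ is not identically zero on $\ol S$, this space lies in the radical of $Q'_t$.
\end{proof}

\begin{corollary}\label{image}
If $(C,L)$ is of type {\upshape I} and $U'_{S'}=U_S$, then $\phi'(S')=\phi(S)$. In particular, $\phi'(C')=\phi(C)$ and $\Gamma'=\Gamma$.
\end{corollary}

\begin{proof}
In type I, the space $\Phi_1(U_S)$ is spanned by the tensors $u_p\otimes v_p$ with $p\in S$. The $u_p$ are independent, and so are the $v_p$. Thus, up to scalars, these $r$ tensors are the only elements of rank one in $\Phi_1(U_S)$. Apply this to the $r$ tensors $\Phi_1(e_{p'})$, $p'\in S'$, and let $D$ vary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{types}, the pair $(C,L)$ is of type I, and $\Gamma=C$ by assumption. Corollary \ref{image} gives a nonconstant map $\pi':C'\to C$ with $\phi\circ\pi'=\phi'$. Both curves have the same genus $g\ge3$, so $\pi'$ is an isomorphism by Riemann-Hurwitz.
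\end{proof}

\subsection{The cone of order $r+3$}

Fix a frame $S$, and write $G=G_S$ and $U=U_S$. Let $t\in K_S$ be general. By Lemma \ref{general}, it vanishes simply at all $p\in G$, so that $w_p\ne0$, and along $B$ it has the multiplicities of $B_M$. Put $\tau=\tau_t$. We denote by $\partial_b$ the derivative in the direction $b\in U$, and we set
$$
U^0=\{b\in U\mid\partial_b\tau=0\}.
$$
In type I, we take the $\zeta_p$ with $p\in\pi^{-1}(y)$ to be the pullbacks of one function with a simple pole at $y\in\Gamma$, and we put $e_y=\sum_{\pi(p)=y}e_p$.

\begin{lemma}\label{squares}
The space $U^0$ lies in $\ker\Phi_1$ and does not depend on the general section $t$. The set
$$
\Sigma=\{[b]\in\PP(U/U^0)\mid\Phi_1(b)\ne0\text{ and }\partial_b\tau\text{ is a square in }\kk(U)\}
$$
is described as follows.
\begin{enumerate}
\item[(I)] In type {\upshape I}, it is the disjoint union of sets $\Sigma_y$, $y\in\pi(S)$. Here $\Sigma_y$ consists of the points $[e_p]$ with $\pi(p)=y$, together with $[e_y]$ if $\Phi_1(e_y)\ne0$. Either this list has at least three entries and they are pairwise distinct, or it has two entries and they coincide.
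\item[(II)] In type {\upshape II}, we have $\Sigma=\{[e_p]\mid p\in D_0\}$ and $U^0\subset\ol B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute the derivatives of $\tau$, and then apply Kummer theory.

\emph{Step 1.} For every $h\in\Lambda$ there is a section $t_h\in H^0(M)$ with
\begin{equation}\label{th}
t_h(v_p)=w_ph_p\quad\text{for all }p\in G .
\end{equation}
Indeed, the condition at $p$ says that $t_h/t-h$ is regular at $p$. In type II, the divisor of $t$ is $D_0+B_M$, and we take $t_h=ht$. In type I, we can satisfy the conditions for $p\in S$, since these $v_p$ are independent. The function $t_h/t-h$ comes from $\Gamma$, so it is then regular on all of $G$.

Applying $t_h$ to \eqref{deff} yields
\begin{equation}\label{stationary}
\sum_{p\in G}w_ph_p(x_p^2+2x_pf_p)=0\quad\text{for all }h\in\Lambda .
\end{equation}
With $h=f$, this turns \eqref{tau} into
$$
\tau=\sum_{p\in G}w_p\big((x_p+f_p)^3-f_p^3\big)+\Res(st\gamma^3).
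$$
By \eqref{stationary}, the partial derivatives of this expression with respect to $f$ vanish at $f=f(x)$. Put $z_p=x_p+f_p$. For $b=\sum_{p\in G}b_pe_p+[\gamma_b]$ we get
\begin{equation}\label{derivative}
\tfrac13\,\partial_b\tau=\sum_{p\in G}b_pw_pz_p^2+\Res(st\gamma_b\gamma^2).
\end{equation}

\emph{Step 2.} We enlarge $G$ to an index set $\widehat G$ for which
\begin{equation}\label{relations}
\sum_{p\in\widehat G}h_pw_pz_p^2=0\quad\text{for all }h\in\Lambda .
\end{equation}
In type II, take $\widehat G=G$. The residue theorem for the form $sthf^2$ gives $\sum w_ph_pf_p^2=0$, so \eqref{relations} follows from \eqref{stationary}.

In type I, the subspace $\Lambda\subset\kk^G$ consists of the vectors which are constant on each fiber of $\pi$. Write $h_y$ for the value of $h$ on $\pi^{-1}(y)$, and put $w_y=-\sum_{\pi(p)=y}w_p$. The $v_p$ are proportional along a fiber, and \eqref{th} shows that $v_p/w_p$ is constant there. So $w_y\neq0$ if and only if $\Phi_1(e_y)\ne0$. We adjoin these points $y$ to $G$, with $x_y=0$ and $z_y=f_y$. Then \eqref{relations} is a restatement of \eqref{stationary}.

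In both types, let $F=\kk^{\widehat G}/\Lambda$. The natural map $\kk^G\to F$ is surjective. Its kernel $J$ is $\Lambda$ in type II. In type I, it is spanned by the indicator vectors of the fibers with $\Phi_1(e_y)=0$. In either case, $h\in J$ implies $h\in\Lambda$ and $\Phi_1(\sum_{p\in G}h_pe_p)=0$. It follows from \eqref{deff} that $f(x+h)=f(x)-h$ for $h\in J$. So the $z_p$, $p\in\widehat G$, are rational functions on $F$. They generate $\kk(F)$, because $z$ and $x$ have the same class in $F$.

By \eqref{relations}, the functions $\xi_p=w_pz_p^2$ define a rational map $\xi:F\dashrightarrow F^*=\Lambda^\perp$. The field $\kk(F)$ is algebraic over $\kk(\xi)$, so this map is dominant, and
$$
\kk(F)=\kk(F^*)\big(\sqrt{\xi_p}\ \big|\ p\in\widehat G\big).
$$
Here $\xi_p$ is the linear form on $F^*$ given by the class in $F$ of the $p$-th basis vector.

\emph{Step 3.} The first summand in \eqref{derivative} is the linear form on $F^*$ given by the class $\bar b\in F$ of $(b_p)$. The second is a quadratic form in $\gamma$. It is zero if and only if $st\gamma_b$ vanishes on $2B$, a condition which does not depend on the general $t$. So $b\in U^0$ if and only if this condition holds and $(b_p)\in J$. This proves the assertions about $U^0$.

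The field $\kk(x,\gamma)$ is purely transcendental over $\kk(U)$ and over $\kk(F)$, so we may test for squares there. Let $[b]\in\Sigma$. Then $\bar b\ne0$. As a polynomial in $\gamma$, the function \eqref{derivative} has degree at most two, a nonzero constant term and no linear term. Being a square, it is independent of $\gamma$. Hence $\bar b$ is a square in $\kk(F)$. By Kummer theory, $\bar b$ is a product of some of the $\xi_p$ and a square in $\kk(F^*)$. By unique factorization, $\bar b$ is proportional to one $\xi_p$. This means that $[b]=[e_p]$ with $p\in\widehat G$; note that an adjoined index $y$ has $\bar e_y=-\xi_y$. Conversely, \eqref{derivative} shows that all these points lie in $\Sigma$.

Finally, in type I the space $F$ is the direct sum over $y\in\pi(S)$ of the spaces $\kk^{n_y}/\kk(1,\dots,1)$, where $n_y$ is the length of the list in (I). We have $n_y\ge2$, because $w_p\ne0$. The classes of the basis vectors are pairwise non-proportional if $n_y\ge3$, and proportional if $n_y=2$.
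\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $U=U_S=U'_{S'}$ as in Proposition \ref{spaces}. By \eqref{psi2}, its symmetric counterpart and Lemma \ref{theta2}, the spaces of functions $\{\tau_t\}$ and $\{\tau'_t\}$ on $U$ coincide. A general element of this space can be written as $\tau_t=\tau'_{t'}$ with both $t$ and $t'$ general. Hence $U^0$ and $\Sigma$ are the same for the two pairs.

It is enough to construct a morphism $j:C'\to C$ with $\phi\circ j=\phi'$. Such a map is nonconstant, hence an isomorphism by Riemann-Hurwitz. We distinguish three cases.

\smallskip
\emph{Case 1: one of the pairs is of type {\upshape II}.} By symmetry, let it be $(C,L)$. The map $C\dashrightarrow\PP(V/\ol B)$, $p\mapsto[e_p]$, is birational onto its image. Indeed, suppose that a general point $p$ has the same image as a point $q\ne p$. Applying $\Phi_1$ gives $\phi(p)=\phi(q)$, so $p+q+B$ is contained in a divisor of $|L|$. The linear relation gives a nonconstant function with poles bounded by $p+q+B$. It has no poles on $B$, since $B\le B_L$. So $C$ is hyperelliptic, contrary to Lemma \ref{types}.

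For general $p'\in C'$, Lemma \ref{squares}, applied to both pairs, gives $e_{p'}\in\kk^* e_p+\ol B$ for some $p\in C$. Thus $C'$ maps to the image of $C$ in $\PP(V/\ol B)$. This defines $j$, and applying $\Phi_1$ shows that $\phi\circ j=\phi'$.

\smallskip
In the other cases both pairs are of type I, and $\Gamma=\Gamma'$ by Corollary \ref{image}. Fix general points $y_2,\dots,y_r\in\Gamma$, and let $y=y_1$ vary in a small Zariski open subset of $\Gamma$. These points determine $D$. By Corollary \ref{image}, they determine the same space $U$ for both pairs. The spaces $\PP(U/U^0)$ form a projective bundle over our open set. The subset $\Sigma_y$ consists of the points $[b]\in\Sigma$ for which $\Phi_1(b)$ represents $y$, so it is also common to both pairs.

\smallskip
\emph{Case 2: $\Sigma_y$ has more than one point.} The sets $\Sigma_y$ sweep out a curve in the projective bundle. By Lemma \ref{squares}, this curve has exactly one component of degree greater than one over $\Gamma$, and $p\mapsto[e_p]$ maps $C$ birationally onto this component. The same holds for $C'$. Hence $C\cong C'$ over $\Gamma$.

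\smallskip
\emph{Case 3: $\Sigma_y$ is one point.} Then $\deg\pi=1$, or else $\deg\pi=2$ and $\Phi_1(e_y)=0$. The same alternative holds for $\pi'$. Fix a nonconstant function $\rho\in\kk(\Gamma)$, and use $\zeta_p=1/(\rho-\rho(p))$ on both curves. Fix also nonzero elements $s_0\in H^0(L)$ and $t_0\in H^*$. Their product is a differential $a\,d\rho$ on $C$ and a differential $a'\,d\rho$ on $C'$, with
$$
a(p)=t_0(\Phi_1(e_p)s_0),\qquad a'(p')=t_0(\Phi_1(e_{p'})s_0).
$$
If $\deg\pi=2$, the function $a$ changes sign under the involution. So in any case $a^2\in\kk(\Gamma)$ and $\kk(C)=\kk(\Gamma)(a)$, and likewise for $a'$. It suffices to show that $a'^2/a^2$ is constant.

Choose $p_i\in C$ and $p_i'\in C'$ over $y_i$, let $S=\sum p_i$, and put $c_i=a'(p_i')/a(p_i)$. Since $\Sigma_{y_i}$ is one point and $U^0\subset\ker\Phi_1$, we have
$$
e_{p_i'}\equiv c_i\,e_{p_i}\pmod{U^0}.
$$
For any $t\in K_S$, the quotient $st/s_0t_0$ is the same function on $\Gamma$ for both pairs, and it vanishes at least twice at $y_i$. Hence $w'_{p_i'}=c_iw_{p_i}$.

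Now let $b=\sum x_ie_{p_i}$ with all $x_i\ne0$. Equation \eqref{deff} gives $f_{p_i}=-x_i/2$. The analogous formula holds on $C'$ at the point $\sum c_i^{-1}x_ie_{p_i'}$, which is congruent to $b$ modulo $U^0$. The functions $\tau'_t$ are invariant under $U^0$ for general $t$, hence for all $t$. Therefore
$$
\tau_t(b)=\frac14\sum_iw_{p_i}x_i^3,\qquad\tau_t'(b)=\frac14\sum_ic_i^{-2}w_{p_i}x_i^3 .
$$
Put $\eta_i=[s\zeta_{p_i}^3]\wedge\Omega_S$. This vector is nonzero by Lemma \ref{general}(a). Lemma \ref{theta2} gives
$$
\Theta_2(b)=-\frac{x_1\cdots x_r}{12}\sum_ix_i^3\,\eta_i,\qquad
\Theta_2'(b)=-\frac{x_1\cdots x_r}{12}\sum_ic_i^{-2}x_i^3\,\eta_i .
$$
By \eqref{psi2}, the number $c_1^{-2}$ is an eigenvalue of $\Psi_2$. This endomorphism does not depend on $y$. So the rational function $a'^2/a^2$ takes finitely many values on an open subset of $\Gamma$, and it is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
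Part (a) is the case $d=g-1$, since the theta divisor has multiplicity $r+1$ at $L$.

On a general curve, $\mu_L$ is injective for every $L$ by \cite{Gie82}. If $\Gamma$ were rational or $L_0\cong M_0$, there would be a nonconstant function $h$ and nonzero sections $\sigma,h\sigma\in H^0(L)$ and $t,ht\in H^0(M)$. Then $\sigma\otimes ht-h\sigma\otimes t$ would lie in $\ker\mu_L$. Moreover, curves with a map of degree at least two to a curve of positive genus depend on at most $2g-2<3g-3$ parameters, by Riemann-Hurwitz. So $\deg\pi=1$, and Theorem \ref{main}(b) applies.
\end{proof}

\begin{remark}
Suppose that the conditions of Theorem \ref{main}(b) hold and that $|L|$ and $|M|$ have no common base point. Then $U_S=\ol S$, and its points of rank one are the multiples of the $e_p$, $p\in S$. So the proof recovers the canonical curve itself as a subvariety of $\PP(V)$.
\end{remark}

\subsection{Optimality}

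Suppose that the reflection $A\mapsto L^2\otimes A^{-1}$ of $\Pic^d(C)$ preserves $W_d(C)$. In flat coordinates it is $b\mapsto-b$. So if $\theta_{r+1}+\theta_{r+2}+\cdots$ is a maximal minor of $\Phi$, then $\theta_{r+2}+\theta_{r+4}+\cdots$ also lies in the ideal of $W_d(C)$. Hence $\theta_{r+2}$ lies in the ideal of the tangent cone, and $\OC_{r+2}(L)=T$.

\begin{example}\label{hyperelliptic}
Let $2\le2r\le d\le g-1$, and let $C$ be hyperelliptic of genus $g$. Let $L$ be the sum of $r$ times the $g^1_2$ and $d-2r$ distinct Weierstrass points. Then $h^0(L)=r+1$, and the reflection is induced by the hyperelliptic involution. Thus $\OC_{r+2}(L)=T$.

The map $\mu_L$ is the multiplication of binary forms of degrees $r$ and $m$, followed by an injection. So, up to a linear isomorphism, $T$ is the same for all hyperelliptic curves of genus $g$. This proves the last assertion of Theorem \ref{main}. For $d<g-1$ we have $L_0\not\cong M_0$, so the birationality of $\phi$ is needed in part (b).
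\end{example}

\begin{example}\label{quintic}
Let $C$ be a smooth plane quintic and $L=\OO_C(1)$, so that $(g,d,r)=(6,5,2)$ and $\phi$ is an embedding. Since $L^2\cong\omega_C$, the reflection is Serre duality, and $\OC_4(L)=T$. For every quintic, $T$ is the determinantal cubic in the space of symmetric $3\times3$ matrices. So the condition $L_0\not\cong M_0$ is needed in Theorem \ref{main}(b). By part (a), the next cone $\OC_5(L)$ does determine the quintic.
\end{example}

\end{document}
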